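\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs,geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\fr}{\mathrm{free}}

\title{On the order of an automorphism of a surface of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $S$ be a minimal complex surface of general type. We show that every automorphism of $S$ has order at most $\frac{25}{2}K_S^2+90$. This bound is sharp. It was proved by L\"u and Tan when $p_g(S)>6$, and we remove that hypothesis. The main step is to show that an automorphism of large order $N$ has a primitive $N$-th root of unity as an eigenvalue on $H^2(S,\C)$.
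\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A variety of general type has finitely many automorphisms, and one would like to bound them in terms of the canonical volume. For a curve of genus $g\geq2$, Hurwitz bounded the whole group by $84(g-1)$, and Wiman \cite{Wim} bounded the order of a single automorphism by $4g+2$. In dimension two, the counterpart of Hurwitz's theorem is G.~Xiao's sharp bound $42^2K_S^2$ \cite{Xia94}. A linear bound exists in every dimension by C.~D.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu \cite{HMX}. This article concerns the counterpart of Wiman's theorem.

\subsection{The maximal order of an automorphism}
\begin{problem}\label{prob}
Find the optimal linear bound, in terms of $K_S^2$, for the order of an automorphism of an arbitrary minimal surface $S$ of general type.
\end{problem}

Xiao \cite{Xia90} bounded abelian automorphism groups by $52K_S^2+32$ for large $K_S^2$, and Z.~Chen \cite{Che} treated fibrations of genus two. The strongest result so far is due to X.~L\"u and S.-L.~Tan.

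\begin{theorem}[{\cite{LT}}]\label{thm:LT}
Let $S$ be a minimal surface of general type with $p_g(S)>6$. An abelian (resp., cyclic) group of automorphisms of $S$ has order at most $\frac{25}{2}K_S^2+100$ (resp., $\frac{25}{2}K_S^2+90$).
\end{theorem}

The surfaces with $p_g\leq6$ are far from being classified, and the known estimates for them are much weaker. Z.~Liu and P.~Wang \cite[Section 5]{LW} recently bounded abelian groups by $100K_S^2$ in general, and by $48K_S^2+24$ when $K_S^2\geq3$. Moreover, the abelian bound in Theorem \ref{thm:LT} is false without a hypothesis on $p_g$ (see Example \ref{ex:octic}). Our main result says that the cyclic bound has no exceptions. This settles Problem \ref{prob}.

\begin{theorem}\label{main:order}
Let $S$ be a minimal complex surface of general type. Then every automorphism of $S$ has order at most
\[
\frac{25}{2}K_S^2+90.
\]
The bound is attained for every positive value of $K_S^2$ divisible by $8$.
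\end{theorem}

The new part of the theorem is the inequality for $p_g\leq6$. We do not determine the exceptions to the abelian bound.

\subsection{Primitive eigenvalues}
A canonical pencil need not exist when $p_g$ is small. On the other hand, the second Betti number is then small as well, and the following result lets us use this. Here $\varphi$ denotes Euler's function.

\begin{theorem}\label{main:eigen}
Let $\sigma$ be an automorphism of order $N>12K_S^2+8$ of a minimal complex surface $S$ of general type. Assume that the bicanonical map is generically finite of degree at most three, which is automatic if $\chi(\mathcal O_S)\geq3$. Then every primitive $N$-th root of unity is an eigenvalue of $\sigma$ on $H^2(S,\C)$. In particular, $\varphi(N)\leq b_2(S)-1$.
\end{theorem}

\subsection{Sketch of the proof}
As in \cite{Xia90,LT,LW}, we diagonalize the action on a pluricanonical system. We then use a whole eigenbasis of $H^0(S,2K_S)$ at once. It divides the canonical model into a curve $D$ and an affine surface $U$, which maps equivariantly to an algebraic torus.

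To obtain a primitive eigenvalue, it is enough to show that the union of the free orbits has positive Euler characteristic. The degree of a bicanonical curve is small compared with $N$, and this forces $D$ to contribute non-negatively (Proposition \ref{prop:boundary}). The contribution of $U$ is the Euler characteristic of a perverse sheaf on a torus. By a theorem of O.~Gabber and F.~Loeser, it is positive unless the bicanonical map has degree at least four onto a toric surface (Proposition \ref{prop:open}). In that case we find an invariant pencil of small degree and apply an inequality of L\"u and Tan.

If $p_g\leq6$, the inequality $\varphi(N)<b_2$ leaves a short list of possible orders for a counterexample, all divisible by $6$. For these orders $H^2$ has almost no room for further eigenvalues. It follows that a subgroup of order $6$ or $10$ acts by scalars on all, or all but one, of the canonical eigenforms. We exclude this in Section \ref{sec:small}.

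\section{Preliminaries}
\subsection{Notation and conventions}
We work over $\C$. Throughout, $S$ is a minimal surface of general type, $T$ is its canonical model, and $G=\langle\sigma\rangle$ is a cyclic group of automorphisms of order $N$. We write $K=K_S$, $V=K^2$ and $\chi=\chi(\mathcal O_S)$, and $e(\cdot)$ is the topological Euler characteristic. We use the Hodge index theorem and the following standard facts \cite{BHPV}:
\[
e(S)=12\chi-V,\quad b_2=10+12p_g-8q-V,\quad h^0(2K)=V+\chi,\quad V\geq2p_g-4.
\]
By \cite{Xia85}, the bicanonical map is generically finite if $V+\chi\geq3$.

A nonzero section or rational function is \emph{semi-invariant} if it is an eigenvector of $\sigma$. For a $G$-variety $Z$, let $Z_\fr$ be the set of points with trivial stabilizer. For a prime $p\mid N$, put $\sigma_p=\sigma^{N/p}$.

\subsection{Equivariant Euler characteristics}
For a character $\psi$ of $G$ and a quasi-projective $G$-variety $Z$, put
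\[
e_\psi(Z)=\sum_i(-1)^i\dim H^i_c(Z,\C)_\psi,\qquad Z_\psi=\{z\in Z\mid G_z\subset\ker\psi\}.
\]
The $\psi$-eigensheaf of the direct image of $\C_Z$ on $Z/G$ is a local system of rank one on $Z_\psi/G$, extended by zero. Hence
\begin{equation}\label{eq:epsi}
e_\psi(Z)=e(Z_\psi/G).
\end{equation}
In particular, $e_\psi(Z)=e(Z_\fr)/N$ if $\psi$ is faithful. The cohomology of $S$ is the direct sum of that of $T$ and the span of the $(-2)$-curves. So $e_\psi(S)\geq e_\psi(T)$, and therefore
\begin{equation}\label{eq:ST}
e(S_\fr)\geq e(T_\fr).
\end{equation}

\begin{definition}
Let $\cM$ be the set of integers $m>1$ such that some primitive $m$-th root of unity is an eigenvalue of $\sigma$ on $H^2(S,\C)$.
\end{definition}

The action is defined over $\Z$, so all primitive $m$-th roots of unity occur for $m\in\cM$. Since the class of $K$ is invariant,
\begin{equation}\label{eq:count}
\sum_{m\in\cM}\varphi(m)\leq b_2-1\leq 9+12p_g-V.
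\end{equation}
If $\psi$ has order $m>1$ and $e_\psi(S)>0$, then $m\in\cM$, because $G$ acts trivially on $H^0$ and $H^4$.

\subsection{Perverse sheaves on tori}
\begin{theorem}[{\cite{GL}; see also \cite{LMW} for complex coefficients}]\label{thm:GL}
A perverse sheaf on an algebraic torus $\TT$ has non-negative Euler characteristic. A simple perverse sheaf with Euler characteristic zero has the form $\mathcal K\otimes\pi^*\mathcal A[1]$, where $\mathcal K$ is a local system of rank one on $\TT$, the map $\pi:\TT\to\TT/H$ is the quotient by a one-dimensional subtorus, and $\mathcal A$ is a perverse sheaf on $\TT/H$.
\end{theorem}

\subsection{Orbits of curves}
Let $\Gamma\subset S$ be an irreducible curve, with normalization $\widetilde\Gamma$ of genus $h$. Let $C$ be the sum of the $k$ distinct curves in its orbit. The \emph{inertia group} $I$ of $\Gamma$ consists of the elements fixing $\Gamma$ pointwise. Let $A$ be the stabilizer of $\Gamma$ modulo $I$. Then $A$ is a cyclic group acting faithfully on $\widetilde\Gamma$, and
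\[
N/|I|=k|A|.
\]

\begin{definition}
Let $\Gamma^\circ\subset\widetilde\Gamma$ be the open set on which $A$ acts freely. We call $\Gamma$ \emph{hyperbolic} if $e(\Gamma^\circ)<0$.
\end{definition}

\begin{lemma}\label{lem:curves}
Suppose that $\Gamma$ is hyperbolic. Then the following hold.
\begin{enumerate}
\item We have $h\geq1$, $K\cdot\Gamma\geq1$ and $|A|\leq4h+2$.
\item If $K\cdot C\leq2V$, then $N/|I|\leq12V+8$.
\item If $K\cdot C\leq V$, then $N/|I|\leq\max\{6V,5V+5\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $h=0$, then $\Gamma^\circ$ is $\Pp^1$ or $\C^*$. So $h\geq1$, and $\Gamma$ is not a $(-2)$-curve. If $h=1$, a generator of $A$ is not a translation, so it has a fixed point and $|A|\leq6$. If $h\geq2$, Wiman's bound applies. This proves (1).

Put $a=K\cdot\Gamma$ and $x=K\cdot C=ka$. If $h=1$, then $k|A|\leq6x$, which gives (2) and (3). Assume $h\geq2$. We have
\[
2\leq 2h-2\leq a+\Gamma^2\leq a+\frac{a^2}{V}.
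\]
If $a=1$, then $V=1$, $h=2$ and $k|A|\leq10x$, which again suffices. If $2\leq a\leq x$, convexity in $a$ gives
\[
k|A|\leq x\left(2+\frac{2a}{V}+\frac6a\right)\leq\max\left\{5x+\frac{4x}{V},\ 2x+\frac{2x^2}{V}+6\right\}.
\]
Substituting $x\leq2V$ and $x\leq V$ proves (2) and (3).
\end{proof}

\subsection{Invariant pencils}
We need the following inequality, in the form used in \cite[Section 2]{LW}.

\begin{theorem}[{\cite[Theorem 3.1]{LT}}]\label{thm:LTfib}
Let $f:X\to\Pp^1$ be a relatively minimal fibration of genus $g\geq2$ on a smooth surface of general type. A finite abelian group of automorphisms of $X$ which permutes the fibers of $f$ has order at most
\[
\max\left\{\left(2+\frac4{g-1}\right)K_f^2,\ \left(2+\frac1g\right)e_f\right\},
\]
where $K_f^2=K_X^2+8(g-1)$ and $e_f=e(X)+4(g-1)$.
\end{theorem}

Let $u$ be a non-constant semi-invariant rational function on $S$, with divisor of zeros $(u)_0$. We call $K\cdot(u)_0$ the \emph{degree} of $u$. The Stein factorization of $u$ is a $G$-invariant pencil $S\dashrightarrow B$. Let $F\subset S$ be its general member, of geometric genus $g\geq2$, and put
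\[
x=K\cdot F\leq K\cdot(u)_0,\qquad s=g-1.
\]
The next lemma adapts the computations of \cite[Sections 2 and 5]{LW} to cyclic groups.

\begin{lemma}\label{lem:pencil}
Assume that $N>\frac{25}2V+90$ and that $u$ has degree at most $2V$. Then $B\cong\Pp^1$. Let $a_1,\dots,a_r$ be the multiplicities of $F$ at the base points, including the infinitely near ones. Then
\begin{equation}\label{eq:base}
r\leq\sum a_i=2s-x\leq\sum a_i^2=F^2\leq\frac{x^2}{V},
\end{equation}
and $N\leq\max\{N_1,N_2\}$, where
\[
N_1=\left(2+\frac4s\right)(V-r+8s),\qquad N_2=\left(2+\frac1{s+1}\right)(e(S)+r+4s).
\]
\end{lemma}
\begin{proof}
Suppose that $B$ has genus $b\geq1$. The pencil then has no base points, so $x=2s$. The map $B\to\Pp^1$ given by $u$ has degree $d\geq2$, and $ds\leq V$. Let $Q$ be the image of $G$ in $\operatorname{Aut}(B)$. The kernel acts faithfully on $F$, so $N\leq(4s+6)|Q|$.

If $b\geq2$, put $t=b-1$. Then $V\geq8st$ by \cite{Bea}, and
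\[
N\leq(4s+6)(4t+6)\leq40st+60\leq5V+60.
\]
If $b=1$ and $Q$ consists of translations, then $Q$ acts freely on the zeros of $u$ in $B$. So $|Q|\leq d$ and $N\leq10V$. If $b=1$ and $Q$ does not consist of translations, then $|Q|\leq6$ and $N\leq12V+36$. Each case contradicts the assumption, so $B\cong\Pp^1$.

Blowing up the base points gives a $G$-equivariant fibration over $\Pp^1$. It is relatively minimal: $K$ is nef, and the exceptional $(-1)$-curves are horizontal. Formula \eqref{eq:base} follows from adjunction and the Hodge index theorem. The last assertion is Theorem \ref{thm:LTfib}.
\end{proof}

\begin{corollary}\label{cor:pencil}
Assume that $\chi\leq2$. Then $N\leq\frac{25}2V+90$ if one of the following holds.
\begin{enumerate}
\item $V\leq2$.
\item $V\leq9$, and some $u$ has degree at most $V$.
\item Some $u$ has degree at most $\frac23V$.
\item $V=3$, $\chi=1$, and some $u$ has degree at most $4$.
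\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that $N>\frac{25}2V+90$, and apply Lemma \ref{lem:pencil}. We have $e(S)\leq24-V$ and $r\leq2s$. Thus
\[
N_1\leq\theta(s):=2V+16s+32+\frac{4V}s,\qquad N_2\leq\frac52(24-V+6s).
\]
The function $\theta$ is convex and $\theta(1)=6V+48<N$. So it suffices to evaluate $\theta$ at an upper bound for $s$.

In case (2), $s\leq V$ and $\theta(V)=18V+36<N$. In case (3), $s\leq\frac59V$ and $\theta(\frac59V)<11V+40$. In both cases $N_2\leq\frac{25}2V+60$. In case (4), $s\leq4$, so $N_1\leq105$ and $N_2<113$, while $N\geq128$. These are all contradictions.

In case (1), take for $u$ the ratio of two independent semi-invariant bicanonical sections. Then $x\leq2V$, $s\leq3V$ and $r\leq4V$. If $V=1$, then $N_1<84$ and $N_2\leq\frac52(23+4+12)<98$, while $N\geq103$. Let $V=2$, so that $N\geq116$.
\begin{itemize}
\item If $s\leq4$, then $N_1\leq102$ and $N_2\leq115$.
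\item If $s=5$, then $1\leq r\leq8$ by \eqref{eq:base}. So $N_1\leq\frac{14}5\cdot41<115$ and $N_2\leq\frac{13}6\cdot50<109$.
\item If $s=6$, then $\sum a_i=\sum a_i^2=8$, so $r=8$. Hence $N_1=112$ and $N_2\leq\frac{15}7\cdot54<116$.
\end{itemize}
This completes the proof.
\end{proof}

\section{The Euler characteristic of the free locus}
In this section we assume that $N>12V+8$. Choose a basis $s_1,\dots,s_P$ of $H^0(T,2K_T)$ consisting of semi-invariant sections, where $P=V+\chi$. The divisors $D_i=\operatorname{div}(s_i)$ on $T$ are ample, Cartier and $G$-invariant. Put
\[
D=\bigcup_i\operatorname{Supp}D_i,\qquad U=T\setminus D.
\]
The surface $U$ is affine, and the bicanonical map restricts to a morphism
\[
\beta:U\longrightarrow\TT:=(\C^*)^{P-1}\subset\Pp^{P-1}.
\]
It is equivariant for an action of $G$ on $\TT$ by translations. Let $\Sigma$ be the closure of $\beta(U)$ in $\TT$.

\subsection{The invariant bicanonical curves}
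\begin{proposition}\label{prop:boundary}
We have $e(D_\fr)\geq0$.
\end{proposition}
\begin{proof}
Let $\nu:\widetilde D\to D$ be the normalization. We identify the components of $D$ with their strict transforms on $S$. Then $\widetilde D_\fr$ is the disjoint union of the curves $\Gamma^\circ$, where $\Gamma$ runs over the components with trivial inertia group. The orbit of such a component lies in some $D_i$, so it has $K$-degree at most $2V$. By Lemma \ref{lem:curves}(2), $\Gamma$ is not hyperbolic. Hence $e(\widetilde D_\fr)\geq0$.

We claim that $\nu$ is injective on $\widetilde D_\fr$. By equivariance, it then maps $\widetilde D_\fr$ bijectively onto $D_\fr$, and the proposition follows. Suppose that two distinct points $z,z'\in\widetilde D_\fr$ have the same image $y$.

\medskip\noindent
{\bf Case 1.} \emph{The components through $z$ and $z'$ lie in the same $D_i$.}

Let $Z=\operatorname{Supp}D_i$, and let $b_w$ be the number of branches of $Z$ at a point $w$. The group $G_y$ acts freely on the orbit of $z$, so $b_y\geq\max\{2,|G_y|\}$. Thus $b_y-1\geq|G_y|/2$. Summing over the orbit of $y$, we obtain
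\[
\sum_{w\in Z}(b_w-1)\geq\frac N2.
\]

Since $K_T$ is ample and Cartier, $Z$ is connected and has $c\leq2V$ components. Consider the graph whose vertices are the components of $Z$ and the points with $b_w\geq2$, and whose edges are the branches at these points. Its first Betti number is $\sum(b_w-1)-c+1$.

Let $Z'\subset S$ be the reduced preimage of $Z$. The map $Z'\to Z$ has connected fibers, so the first Betti number of the graph of $Z$ is at most that of the graph of $Z'$. The latter is at most $p_a(Z')$. Since $K\cdot Z'\leq2V$, we have $Z'^2\leq4V$ and $p_a(Z')\leq3V+1$. Therefore
\[
\frac N2\leq\sum(b_w-1)\leq3V+c\leq5V,
\]
a contradiction.

\medskip\noindent
{\bf Case 2.} \emph{The component through $z$ lies in $D_i$, and the component $\Gamma'$ through $z'$ does not.}

Applying Case 1 to $z$ and $gz$ for $g\in G_y$, we see that $G_y$ is trivial. The orbit $C'$ of $\Gamma'$ has no component in $D_i$, and it meets $D_i$ at the $N$ points of the orbit of $y$. Since $D_i$ is Cartier,
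\[
N\leq D_i\cdot C'=2K\cdot C'\leq4V,
\]
again a contradiction.
\end{proof}

\subsection{The open part}
\begin{proposition}\label{prop:open}
Assume that $\beta$ is generically finite, and that one of the following holds.
\begin{enumerate}
\item $\deg\beta\leq3$.
\item $\Sigma$ is not a translate of a two-dimensional subtorus of $\TT$.
\end{enumerate}
Then $e(U_\fr)>0$.
\end{proposition}
\begin{proof}
Let $G_0$ be the kernel of the action of $G$ on $\TT$. The quotient $\TT'=\TT/G$ is a torus. Put $\Sigma'=\Sigma/G\subset\TT'$. The induced morphism $\gamma:U/G\to\TT'$ is affine, and it is generically finite of degree $d=\deg\beta/|G_0|$ over $\Sigma'$.

Fix a faithful character $\psi$. Let $\mathcal L$ be the $\psi$-eigensheaf of the direct image of $\C_U$ on $U/G$. Since $U$ has quotient singularities, $\C_U[2]$ is perverse, and so is $\mathcal L[2]$. We claim that
\[
\mathcal P=R\gamma_!\mathcal L[2]
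\]
is perverse. It lies in ${}^pD^{\geq0}$ because $\gamma$ is affine \cite[Corollaire 4.1.2]{BBD}. The fibers of $\gamma$ have dimension at most one, and only finitely many are infinite. So $R^i\gamma_!\mathcal L$ has finite support for $i=1,2$ and vanishes for $i>2$. Thus $\mathcal P$ also lies in ${}^pD^{\leq0}$.

The Euler characteristic of $\mathcal P$ is $e_\psi(U)=e(U_\fr)/N$. By Theorem \ref{thm:GL}, it is non-negative. Suppose that it is zero. Then every simple constituent of $\mathcal P$ has Euler characteristic zero.

Choose a smooth dense open set $W\subset\Sigma'$ over which $U\to\Sigma'$ is finite and \'etale. Then $\cV=(\gamma_*\mathcal L)|_W$ is a local system of rank $d$ with finite monodromy. Write it as a direct sum of irreducible local systems $\cV_j$.

Let $H\subset\TT'$ be a one-dimensional subtorus preserving $\Sigma'$. We say that a local system on $W$ is \emph{unramified along $H$} if, for every $H$-orbit $O$ meeting $W$, its restriction to $O\cap W$ extends to a local system on $O$. Each $\cV_j[2]$ is the restriction of a simple constituent of $\mathcal P$ with support $\Sigma'$. By Theorem \ref{thm:GL}, $\cV_j$ is unramified along some $H_j$.

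We claim that one subtorus $H$ works for all $j$.
\begin{itemize}
\item In case (2), $\Sigma'$ is not a translate of a subtorus either. Its stabilizer therefore has dimension at most one, and all the $H_j$ coincide.
\item In case (1), there is nothing to prove if $d=1$. Otherwise $G_0$ is trivial and $d\in\{2,3\}$. The character $\psi$ and the covering $\TT\to\TT'$ then define a local system $\mathcal K$ of rank one on $\TT'$, and
\[
\cV=\mathcal K|_W\otimes(\gamma_*\C)|_W=\mathcal K|_W\otimes(\C\oplus\cV').
\]
Here $\cV'$ is either irreducible or the sum of two mutually dual local systems of rank one. Being unramified along $H$ is preserved by duals and by tensoring with $\mathcal K^{\pm1}$. So we may take the subtorus attached to any irreducible summand of $\mathcal K|_W\otimes\cV'$.
\end{itemize}

The monodromy representation of $\cV$ is induced from the character
\[
\pi_1(\gamma^{-1}(W))\longrightarrow G\xrightarrow{\ \psi^{\pm1}\ }\C^*.
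\]
As $\psi$ is faithful, a loop in $W$ which acts trivially on $\cV$ also acts trivially on the fiber of $U\to\Sigma'$. Hence, for every $H$-orbit $O$ meeting $W$, the restriction of this covering to $O\cap W$ extends to a finite \'etale covering of $O\cong\C^*$. Its components are rational curves. Thus a dense open subset of $S$ is covered by rational curves, which is impossible since $S$ is of general type.
\end{proof}

\subsection{The case of a toric bicanonical image}
When the bicanonical image is toric, the semi-invariant sections correspond to lattice points. Following Xiao \cite{Xia90}, we use the positions of these points to find a pencil of small degree.

\begin{proposition}\label{prop:free}
If $N>\frac{25}2V+90$, then $e(S_\fr)>0$. In particular, $N\in\cM$.
\end{proposition}
\begin{proof}
By \eqref{eq:ST} and Proposition \ref{prop:boundary}, it suffices to verify the hypotheses of Proposition \ref{prop:open}.

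If $\chi\geq3$, then $\beta$ is generically finite. A non-degenerate surface in $\Pp^{P-1}$ has degree at least $P-2$, so
\begin{equation}\label{eq:deg}
\deg\beta\leq\frac{4V}{V+\chi-2}<4.
\end{equation}

Now let $\chi\leq2$. By Corollary \ref{cor:pencil}(1), $V\geq3$. So $P\geq4$ and $\beta$ is generically finite. Suppose that $\Sigma$ is a translate of a two-dimensional subtorus. Its coordinates give semi-invariant rational functions $t_1,t_2$ on $S$. There are points $w_1,\dots,w_P\in\Z^2$ such that $s_i/s_j$ is a constant multiple of the monomial $t^{w_i-w_j}$. They are distinct, since the $s_i$ are linearly independent.

If $i\neq j$ and $w_i\equiv w_j\pmod\ell$, then the function $t^{(w_i-w_j)/\ell}$ has degree at most $2V/\ell$. If $P\geq10$, such a pair exists for $\ell=3$, contradicting Corollary \ref{cor:pencil}(3). If $5\leq P\leq9$, such a pair exists for $\ell=2$ and we have $V\leq8$, contradicting Corollary \ref{cor:pencil}(2).

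If $P=4$, then $V=3$ and $\chi=1$. An affine dependence among the four points gives a non-trivial relation $\sum\lambda_iD_i=0$. After renumbering and changing signs, we may assume that $\lambda_1\geq|\lambda_j|$ for all $j$. Then $D_1\leq D_2+D_3+D_4$, and hence
\[
D_1\leq\sum_{j=2}^4\min\{D_1,D_j\}.
\]
Since $K\cdot D_1=6$, some summand has $K$-degree at least $2$. For this $j$, the function $s_1/s_j$ has degree at most $4$. This contradicts Corollary \ref{cor:pencil}(4).

So $\Sigma$ is not a translate of a subtorus, and Proposition \ref{prop:open} applies.
\end{proof}

\section{The case where the geometric genus is at most six}\label{sec:small}
In this section, we prove the following theorem.

\begin{theorem}\label{thm:small}
If $p_g\leq6$, then $N\leq\frac{25}2V+90$.
\end{theorem}

We argue by contradiction. For the rest of the section, assume that $p_g\leq6$ and $N>\frac{25}2V+90$.

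\subsection{The possible orders}
Since $V\geq\max\{1,2p_g-4\}$, each value of $p_g$ gives a lower bound $N_0$ for $N$. By \eqref{eq:count}, it also gives an upper bound $B_0$ for $\sum_{m\in\cM}\varphi(m)$. By Proposition \ref{prop: free-alias} below, only finitely many orders remain.

\begin{proposition}\label{prop: free-alias}
We have $p_g\geq2$, and $(p_g,N,V)$ satisfies the conditions in one row of Table \ref{tab}. In particular, $6\mid N$ and $V\leq14$.
\end{proposition}

\begin{table}[ht]
\centering
\begin{tabular}{ccclc}
\toprule
$p_g$&$N_0$&$B_0$&$N$, with $\varphi(N)$ in parentheses&$V\leq$\\
\midrule
$2$&$103$&$32$&$120\,(32)$&$2$\\
$3$&$116$&$43$&$120\,(32),\ 126\,(36),\ 132\,(40),\ 150\,(40)$&$4$\\
$4$&$141$&$53$&$150\,(40);\ 144,156,168,180,210\,(48)$&$9$\\
$5$&$166$&$63$&$168,180,210\,(48);\ 174\,(56);\ 186,198\,(60)$&$9$\\
$6$&$191$&$73$&$210\,(48);\ 198\,(60);\ 192,204,240\,(64);$&$14$\\
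&&&$216,222,228,234,252,270\,(72)$&\\
\bottomrule
\end{tabular}
\medskip
\caption{The integers $N\geq N_0$ with $\varphi(N)\leq B_0$.}\label{tab}
\end{table}

\begin{proof}
By Proposition \ref{prop:free}, $\varphi(N)\leq B_0\leq73$. So $N$ has at most four prime factors, and $N\leq\frac{35}8\varphi(N)<320$. The table lists all solutions in this range. For $p_g\leq1$ we would need $N\geq103$ and $\varphi(N)\leq20$, and there is no such integer. The last column follows from $V<\frac2{25}(N-90)$.
\end{proof}

\subsection{Subgroups acting by scalars}
\begin{lemma}\label{lem:fixed}
Let $p$ be a prime dividing $N$, and suppose that $N/p\notin\cM$. Then there is a hyperbolic curve $\Gamma$ with inertia group $\langle\sigma_p\rangle$. If $p\leq3$, then $\sigma_p$ acts on $H^0(S,K)$ by a scalar.
\end{lemma}
\begin{proof}
Let $\psi$ be a character with kernel $\langle\sigma_p\rangle$. It has order $N/p>1$, so $e_\psi(S)\leq0$. Let $R$ be the set of points whose stabilizer is exactly $\langle\sigma_p\rangle$. By \eqref{eq:epsi},
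\[
e_\psi(S)=\frac{e(S_\fr)}N+\frac{p\,e(R)}N.
\]
Proposition \ref{prop:free} gives $e(R)<0$.

The fixed locus of $\sigma_p$ is smooth and $G$-invariant. So the stabilizer of a point on one of its curves preserves that curve. It follows that $R$ is the disjoint union of a finite set and the curves $\Gamma^\circ$, where $\Gamma$ runs over the curves with inertia group $\langle\sigma_p\rangle$. One of these curves is therefore hyperbolic.

Let $p\leq3$. Since $V\leq14$, we have $N/p\geq N/3>\max\{6V,5V+5\}$. By Lemma \ref{lem:curves}(3), the orbit of $\Gamma$ has $K$-degree greater than $V$. Hence no semi-invariant canonical form vanishes identically on $\Gamma$. On each such form, $\sigma_p$ then acts by the scalar by which it acts on the line bundle $K|_\Gamma$. These forms span $H^0(S,K)$.
\end{proof}

\begin{proposition}\label{prop:scalar}
There are a $G$-invariant subspace $\Lambda\subset H^0(S,K)$ of dimension $\ell$ and a subgroup of $G$ of order $n$ acting on $\Lambda$ by scalars, such that one of the following holds.
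\begin{enumerate}
\item $(\ell,n)=(p_g,6)$.
\item $(\ell,n)=(5,10)$ and $(p_g,N)=(6,210)$.
\end{enumerate}
\end{proposition}
\begin{proof}
If neither $N/2$ nor $N/3$ lies in $\cM$, then (1) holds by Lemma \ref{lem:fixed}. Suppose that one of them does. We have $\varphi(N/2)\geq\frac12\varphi(N)$. Moreover, $\varphi(N/3)$ equals $\frac13\varphi(N)$ if $9\mid N$ and $\frac12\varphi(N)$ otherwise. Hence
\[
B_0\geq\tfrac43\varphi(N),\qquad\text{and}\qquad B_0\geq\tfrac32\varphi(N)\quad\text{if }9\nmid N.
\]
The only entry of Table \ref{tab} satisfying these conditions is $(p_g,N)=(6,210)$. In this case $V\in\{8,9\}$.

Since $\varphi(210)+\varphi(105)=96>73$, we have $105\notin\cM$. Thus $\sigma_2$ acts on $H^0(S,K)$ by a scalar, and $70\in\cM$. Since $\varphi(210)+\varphi(70)=72$, neither $42$ nor $7$ lies in $\cM$. By Lemma \ref{lem:fixed}, there is a hyperbolic curve $\Gamma$ with inertia group $\langle\sigma_5\rangle$. Its orbit $C$ consists of $k$ disjoint smooth curves of genus $h$, and $k|A|=42$.

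We claim that $h^0(K-C)\leq1$. This is clear if $K\cdot C>V$. So assume that $K\cdot C\leq V\leq9$, which implies $k\leq9$.
\begin{itemize}
\item Suppose that $h=1$. Then $|A|\leq6$, so $k=7$. The seven curves are disjoint and have self-intersection $-K\cdot\Gamma<0$. Their classes are linearly independent, and $\sigma$ permutes them cyclically. Hence $7\in\cM$, a contradiction.
\item Suppose that $h\geq2$ and $k\geq2$. Then $\Gamma^2\leq0$ by the Hodge index theorem, so $k(2h-2)\leq K\cdot C\leq9$. Since $k\mid42$, we get $k\leq3$. Then $42\leq k(4h+2)\leq18+6k\leq36$, a contradiction.
\item Suppose that $h\geq2$ and $k=1$. Then $42\leq4h+2=2(K\cdot C+C^2)+6$, where $K\cdot C$ and $C^2$ are both at most $V$. This forces $K\cdot C=C^2=V=9$. So $K-C$ is numerically trivial, and the claim holds.
\end{itemize}

By the claim, five members of an eigenbasis of $H^0(S,K)$ do not vanish identically on $\Gamma$. Both $\sigma_5$ and $\sigma_2$ act by scalars on their span, and (2) holds.
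\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Take $\Lambda$, $\ell$ and $n$ as in Proposition \ref{prop:scalar}. The rational map defined by $\Lambda$ factors through the quotient by a group of order $n$. If its image were a surface, we would have $\ell\geq3$ and $V\geq n(\ell-2)$. This contradicts the last column of Table \ref{tab}.

So the image is a curve, of degree at least $\ell-1$. Apply Lemma \ref{lem:pencil} to the ratio of two independent semi-invariant elements of $\Lambda$. The divisor $K-(\ell-1)F$ is numerically equivalent to an effective divisor. Since $K$ and $F$ are nef,
\begin{equation}\label{eq:last}
(\ell-1)x\leq V,\qquad(\ell-1)F^2\leq x.
\end{equation}
By Table \ref{tab}, either $x\leq2$, or $x=3$ and $(p_g,V)=(4,9)$. Here we use $V\leq9$ when $N=210$.

\medskip\noindent
{\bf Case 1.} $F^2=0$. Then $r=0$, $x=2$ and $s=1$. So $N_1=6V+48<N$ and $N_2=\frac52(e(S)+4)$.

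If $\ell=p_g$, then \eqref{eq:last} gives $V\geq2p_g-2$. Hence $e(S)\leq12+12p_g-V\leq5V+24$, and $N_2\leq\frac{25}2V+70<N$. Otherwise $(p_g,N)=(6,210)$, so $e(S)\leq76$ and $N_2\leq200<N$.

\medskip\noindent
{\bf Case 2.} $F^2>0$ and $\ell\geq3$. Since $x+F^2$ is even, \eqref{eq:last} gives $F^2=1$ and $x=3$. Thus $(p_g,V)=(4,9)$, $r=1$ and $s=2$. Then $N_1=96$ and $N_2\leq\frac73(51+1+8)=140$, while $N\geq141$.

\medskip\noindent
{\bf Case 3.} $F^2>0$ and $\ell=2$. Then $p_g=2$, $N=120$ and $x\leq V\leq2$. By \eqref{eq:base}, $r\leq2$ and $s\leq2$. So $N_1\leq72$ and $N_2\leq\frac52(35+2+8)<113$.

\medskip
In every case $N>\max\{N_1,N_2\}$, contradicting Lemma \ref{lem:pencil}.
\end{proof}

\section{Examples}
\subsection{Sharpness of the bound}
It is known that the bound is attained infinitely often \cite{LT}. For completeness we include a family of examples, whose first member has $p_g=6$.

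\begin{example}\label{ex:sharp}
Fix $m\geq2$. On the Hirzebruch surface $\mathbb F_{2m}$, let $E$ be the negative section and $\Phi$ a fiber. Let $t$ be a coordinate on the base and $z$ a coordinate on the fibers of $\mathbb F_{2m}\setminus E$. The equation
\[
z^5+t^{10m-1}+1=0
\]
defines a curve $\Delta\in|5E+10m\Phi|$ disjoint from $E$. Near $t=\infty$ its equation is $z'^5+t'+t'^{10m}=0$, so $\Delta$ is smooth.

Let $\pi:S\to\mathbb F_{2m}$ be the double cover branched along $E+\Delta$. Then
\[
K=\pi^*\bigl(E+(3m-2)\Phi\bigr)
\]
is nef, with $K^2=8m-8$ and $p_g=4m-2$. The surface $S$ is birational to $y^2=z^5+t^{10m-1}+1$. Let $\zeta_j$ denote a primitive $j$-th root of unity. The automorphism
\[
(t,z,y)\longmapsto(\zeta_{10m-1}t,\ \zeta_5z,\ -y)
\]
has order $10(10m-1)=\frac{25}2K^2+90$.
\end{example}

\subsection{Non-cyclic groups}
The hypothesis on $p_g$ cannot be removed from the abelian part of Theorem \ref{thm:LT}, as the following familiar surface shows.

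\begin{example}\label{ex:octic}
The double plane $w^2=x_0^8+x_1^8+x_2^8$ has $K^2=2$ and $p_g=3$. Its diagonal automorphisms form the group $(\Z/8\Z)^2\times\Z/2\Z$, of order $128>\frac{25}2K^2+100$.
\end{example}

\section{Proof of the main theorems}
\begin{proof}[Proof of Theorem \ref{main:order}]
The inequality is Theorem \ref{thm:small} if $p_g\leq6$, and Theorem \ref{thm:LT} if $p_g>6$. Example \ref{ex:sharp} attains it for every positive multiple of $8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:eigen}]
If $\chi\geq3$, the hypothesis on the bicanonical map holds by \cite{Xia85} and \eqref{eq:deg}. Under this hypothesis, \eqref{eq:ST} and Propositions \ref{prop:boundary} and \ref{prop:open} give
\[
e(S_\fr)\geq e(U_\fr)+e(D_\fr)>0.
\]
By \eqref{eq:epsi}, every faithful character of $G$ occurs in $H^2(S,\C)$. The last assertion follows from \eqref{eq:count}.
\end{proof}

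\end{document}
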